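\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\allowdisplaybreaks

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\eq#1{(\ref{#1})}
\def\la{\langle}
\def\ra{\rangle}
\def\ul{\underline}
\def\C{\mathbb{C}}
\def\End{\mathrm{End}}
\def\Hom{\mathrm{Hom}}

\begin{document}

\begin{titlepage}
\title{Diameters of super fuzzy spaces \\
and orders of super n-ary transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\thispagestyle{empty}
\begin{abstract}
\normalsize
Super n-ary transformations are known to give symmetries of the super rank-three tensor models,
and those of bounded order which conserve the algebra of a fuzzy space are known to close.
It is determined here when they give all the symmetries, and the order needed is bounded from both sides.
For a super fuzzy space with $N\geq 3$ basis functions, they exhaust the orthosymplectic symmetry
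if and only if the body of the algebra is simple.
The order needed then lies between $D$ and $D+1+\lceil 2\log_2 N\rceil$, where $D$ is an algebraic
diameter of the fuzzy space, and it never exceeds $N+3$.
Within the same upper bounds, the closed n-ary super Lie algebra becomes the whole symmetry algebra
of the fuzzy space. Examples show that the bound $N+3$ cannot be lowered by more than two.
The underlying result is that products of at most $N+2$ multiplication operators
span all the $N\times N$ matrices, whereas a general generating set may need $2N-2$ factors.
\end{abstract}
\end{titlepage}

\section{Introduction}
\label{sec:intro}

Tensor models began as an attempt to carry the matrix model approach to quantum gravity beyond two
dimensions \cite{ADJ,Sas91,GG}. When the only variable is a tensor with three indices, it
can also be read as the structure constant of a nonassociative algebra of functions, and the model
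becomes a theory of dynamical fuzzy spaces \cite{Sas3ary}.
In this reading one would like to express the symmetry of the model through the product of functions,
as the commutator does for a matrix algebra. Without associativity, this leads to n-ary
operations of the kind first considered by Nambu \cite{Nambu}.

Sasakura constructed such operations for the bosonic models in \cite{Sas3ary,SasHier} and for the super
models in \cite{SasSuper}. The last paper shows that the cyclicity of the algebra produces
metric conserving super n-ary transformations of every order. It also shows that the transformations of
bounded order which conserve the algebra form a closed n-ary super Lie algebra.
These results do not say how much of the symmetry is obtained, or where the
hierarchy of orders ends. For the bosonic models it was argued in \cite{SasHier} that order three is
enough generically, while locality calls for higher orders.

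In this paper we answer the first question for the symmetry of the tensor model,
and the second up to a small additive term.
Consider a super fuzzy space with $N\geq 3$ basis functions, and let $n_*$ be the least order
at which the super n-ary transformations give every infinitesimal symmetry of the tensor model.
We show that $n_*$ is finite exactly when the body of the algebra is simple, and that in this case
\be
D\ \leq\ n_*\ \leq\ \min\left\{\,D+1+\lceil 2\log_2 N\rceil,\ N+3\,\right\}.
\label{eq:main}
\ee
Here the diameter $D$ is the number of multiplications needed to spread any one function over the whole
fuzzy space. Within the same upper bound, the closed algebra of \cite{SasSuper} becomes the
full symmetry algebra of the fuzzy space. We give fuzzy spaces with $n_*\geq N+1$, and
super fuzzy spaces with supersymmetries that do not appear below order $N-1$.

The closest mathematical results concern lengths of matrix algebras.
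It is classical that the multiplication operators of a finite-dimensional simple complex algebra generate
all linear maps \cite{Jacobson}. A recent study of such multiplication algebras
\cite{DZ} works with a quadratic bound on the number of factors.
For an arbitrary generating set of the $N\times N$ matrices, Paz \cite{Paz} conjectured that $2N-2$
factors suffice. Shitov \cite{Shitov} proved the bound $2N\log_2N+4N-4$, Sprung \cite{Sprung} lowered it,
and Vorotnikov, Glebskii, Shipova and Afanasev \cite{VGSA} have recently obtained $(3/\sqrt2)N-2$.
Some generating sets do need $2N-2$ factors (see Section 1.2 of \cite{VGSA}), so \eq{eq:main} cannot follow
from any bound of this general kind, even the conjectured one.
We use instead two properties special to multiplication operators.
A product of $2^d$ functions can be bracketed so that each factor is only $d$ multiplications away from
the result, and cyclicity supplies multiplication operators with prescribed kernels.

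The plan is the following. Section \ref{sec:diameter} recalls the framework and defines the diameter.
Section \ref{sec:transitive} proves a statement on tensor powers of spaces of linear maps, and
Section \ref{sec:products} applies it to multiplication operators.
The symmetry of the tensor models is treated in Section \ref{sec:metric}, and that of the algebra in
Section \ref{sec:closed}. Section \ref{sec:examples} contains the examples, and the last section
lists what remains open.

\section{Super fuzzy spaces and their diameters}
\label{sec:diameter}

We use the framework of \cite{SasSuper}. A super fuzzy space has real basis functions
$\phi_a$ $(a=1,\ldots,N)$ with $Z_2$ grades $\ul a$, a product and a metric,
\be
\phi_a\phi_b=f_{ab}{}^c\phi_c,\qquad
\la\phi_a|\phi_b\ra=h_{ab}=(-1)^{\ul a\,\ul b}\,h_{ba}.
\ee
The $f_{ab}{}^c$ are supernumbers \cite{DeWitt} of grade $\ul a+\ul b+\ul c$, and the product need not be
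associative. The reality conditions are $(\phi_a\phi_b)^*=\phi_b\phi_a$ and $h_{ab}^*=h_{ba}$.
The variable of the tensor model is $M_{abc}=\la\phi_a\phi_b|\phi_c\ra$, and the cyclicity condition reads
\be
\la\phi_a\phi_b|\phi_c\ra=\la\phi_a|\phi_b\phi_c\ra.
\label{eq:cyclic}
\ee
The metric is gauge fixed to an invertible matrix of ordinary complex numbers, which pairs only
functions of equal grade.

By a transformation we mean $\delta\phi_a=T_a{}^c\phi_c$, where $T_a{}^c$ is a supernumber of grade
$\ul a+\ul c$. As usual, the parameters of a transformation may contain a real Grassmann generator $\theta$
which does not occur in $f_{ab}{}^c$. The super n-ary transformations of order $n$ are
\be
(\epsilon,s;\phi_a)_n=(-1)^{\ul a(\ul{b_p}+\cdots+\ul{b_{n-1}})}\,\epsilon^{b_1\ldots b_{n-1}}\,
\phi_{b_1}\cdots\phi_{b_{p-1}}\phi_a\phi_{b_p}\cdots\phi_{b_{n-1}},
\label{eq:nary}
\ee
where $s$ specifies the bracketing and the position $p$, and $\epsilon^{b_1\ldots b_{n-1}}$ has grade
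$\sum_i\ul{b_i}$. Let $\mathcal T_n$ be the space of finite sums of such transformations with orders from $2$
to $n$.\footnote{Allowing order one, a multiple of the identity, would not affect our bounds.
The lower bounds concern metric conserving transformations, and the identity drops out
under antisymmetrization.}

Setting all Grassmann generators to zero in $f_{ab}{}^c$ defines an $N$-dimensional complex superalgebra
$A$, which we call the body. It keeps both the even and the odd basis functions, and it satisfies
\eq{eq:cyclic}. For homogeneous $x,y\in A$, that is, for elements of definite grade, put
\be
L_x\,y=xy,\qquad R_x\,y=(-1)^{\ul x\,\ul y}\,yx .
\ee
Let $S\subset\End(A)$ be the span of these operators. With products of spaces always denoting linear spans,
define
\be
W_0=0,\qquad W_k=S+S^2+\cdots+S^k .
\ee
These spaces are graded, and $SB=AB+BA$ for any graded subspace $B\subset A$.

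Consider one of the products in \eq{eq:nary}, with its sign but without $\epsilon$.
Following the brackets outward from $\phi_a$, one meets between $1$ and $n-1$ left or right
multiplications by homogeneous functions. The sign in \eq{eq:nary} is exactly the $\ul a$ dependence of
the signs in the corresponding operators $R_x$. Conversely, any word of length $n-1$ in
$L_{\phi_b}$ and $R_{\phi_b}$ is such a product, up to a sign independent of $a$.
Hence the bodies of the products of orders $2,\ldots,n$ span $W_{n-1}$.

The body is called simple if $AA\neq0$ and its only graded ideals are $0$ and $A$.
In that case $AA=A$. Moreover $Sx\neq0$ for $x\neq0$, since the solutions of $Sx=0$ form a proper graded ideal.
Let $x\neq 0$ be homogeneous. If $W_{k+1}x=W_kx$, then $W_kx$ is a nonzero graded ideal and equals $A$.
So the spaces $W_kx$ grow strictly until they fill $A$. We define the diameter by
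\be
D=\min\{\,k\ |\ W_kx=A\hbox{ for all homogeneous }x\neq0\,\},
\label{eq:diameter}
\ee
and the strict growth shows that $1\leq D\leq N$.

To see the meaning of $D$, suppose that the indices label the vertices of a graph and that
$f_{ab}{}^c$ vanishes unless $a,b,c$ are pairwise equal or adjacent.
Then $W_k\phi_a$ is supported within distance $k$ of $a$, so $D$ is at least the diameter of the graph.

\section{Tensor powers of transitive spaces}
\label{sec:transitive}

The diameter controls the image of one function at a time, whereas a symmetry transformation prescribes
the images of all functions at once. This section provides the tool for passing from the one to the other.

Let $X=X_0\oplus X_1$ and $V$ be finite-dimensional graded complex vector spaces, and let $F$ be a
graded subspace of the space $\Hom(X,V)$ of all linear maps.
We call $F$ {\it full} if $F=\Hom(X,V)$. Adapting the usual term \cite{DMR}, we call it
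{\it transitive} if $Fx=V$ for every homogeneous $x\neq0$.

For graded subspaces $F_i\subset\Hom(X,V_i)$, let $F_1\boxtimes\cdots\boxtimes F_t$ be the subspace of
$\Hom(X,V_1\otimes\cdots\otimes V_t)$ spanned by the maps
\be
x\mapsto(-1)^{\ul x(\ul{v_{i+1}}+\cdots+\ul{v_t})}\,
v_1\otimes\cdots\otimes v_{i-1}\otimes Tx\otimes v_{i+1}\otimes\cdots\otimes v_t ,
\label{eq:box}
\ee
where $1\leq i\leq t$, and $T\in F_i$ and $v_j\in V_j$ are homogeneous.
The sign is the same as in \eq{eq:nary}.
It follows directly from \eq{eq:box} that $\boxtimes$ is associative, that it commutes with restriction to $X_0$
or $X_1$, and that a product is full whenever one of its factors is full.
Now let $F$ be transitive, and put $r=\dim X$.

First suppose that $X$ is purely even or purely odd, so that the signs in \eq{eq:box} do not affect the span.
We show that $F^{\boxtimes r}$ is full. For $r=1$ this is the definition of transitivity.
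For $r\geq2$ we use a standard cohomology chase (cf.\ Appendix B of \cite{Lazarsfeld}) on the
projective space $\mathbb P^{r-1}$ of lines in $X$. Transitivity says that the evaluation map of vector bundles
\be
F\otimes\mathcal O(-1)\longrightarrow V\otimes\mathcal O
\ee
is onto in every fiber. Regard it as a complex in degrees $1$ and $0$; its homology lies in degree $1$ only.
By the K\"unneth formula in each fiber, its $r$-th tensor power has homology in degree $r$ only.
After twisting by $\mathcal O(1)$, this gives an exact sequence
\be
C_r\longrightarrow\cdots\longrightarrow C_1\longrightarrow C_0\longrightarrow0,
\ee
in which $C_i$ is a direct sum of copies of $\mathcal O(1-i)$. The global sections of the last two bundles are
\be
H^0(C_1)=\bigoplus_{i=1}^rV^{\otimes(i-1)}\otimes F\otimes V^{\otimes(r-i)},\qquad
H^0(C_0)=\Hom(X,V^{\otimes r}),
\ee
and the image of the first in the second is $F^{\boxtimes r}$.

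Put $Z_0=C_0$ and $Z_i=\ker(C_i\to C_{i-1})$, so that $0\to Z_i\to C_i\to Z_{i-1}\to0$ is exact for
$1\leq i\leq r$. On $\mathbb P^{r-1}$, all the cohomology of $\mathcal O(-j)$ vanishes for $1\leq j\leq r-1$,
and $H^r$ vanishes for every sheaf (Theorems III.5.1 and III.2.7 of \cite{Hartshorne}).
In particular $H^{i-1}(C_i)=0$ for $2\leq i\leq r$. The long exact sequences then give injections
\be
\Hom(X,V^{\otimes r})/F^{\boxtimes r}\hookrightarrow H^1(Z_1)\hookrightarrow H^2(Z_2)
\hookrightarrow\cdots\hookrightarrow H^r(Z_r)=0 ,
\label{eq:pure}
\ee
so $F^{\boxtimes r}$ is full.\footnote{In the language of quantum information, the annihilator of $F$ is an entangled
subspace. A related result of Derksen, Johnston and Lovitz \cite{DJL} is that symmetric powers of degree
equal to the smaller local dimension certify every such subspace. Here only $V$ is copied, and no
permutation symmetry is imposed.}

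Next suppose that $r_0=\dim X_0$ and $r_1=\dim X_1$ are both positive. By \eq{eq:pure}, for $\sigma=0,1$
the restriction of $F^{\boxtimes r_\sigma}$ to $X_\sigma$ is full.
Call $F^{\boxtimes r_\sigma}$ a block of type $\sigma$, and consider a product of blocks
\be
G=G_1\boxtimes\cdots\boxtimes G_t\subset\mathcal V\otimes X^*,\qquad
G_k\subset V_k\otimes X^*,\qquad \mathcal V=V_1\otimes\cdots\otimes V_t .
\ee
If $G_k$ has type $\sigma$, it is a graded space which projects onto $V_k\otimes X_\sigma^*$.
Hence there is a grade preserving linear map
$g_k:V_k\otimes X_\sigma^*\to V_k\otimes X_{1-\sigma}^*$ with $u-g_ku\in G_k$ for all $u$. Write
\be
g_k=\sum_\alpha c_{k\alpha}\otimes E_{k\alpha},
\ee
using the ordinary tensor product of operators without signs.
Here $c_{k\alpha}\in\End(V_k)$ is odd, and $E_{k\alpha}\in\End(X^*)$ maps $X_\sigma^*$ into $X_{1-\sigma}^*$
and vanishes on $X_{1-\sigma}^*$. With $\Pi v=(-1)^{\ul v}v$, define operators of Jordan--Wigner type,
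\be
\hat c_{k\alpha}=1\otimes\cdots\otimes1\otimes c_{k\alpha}\otimes\Pi\otimes\cdots\otimes\Pi,\qquad
\hat g_k=\sum_\alpha\hat c_{k\alpha}\otimes E_{k\alpha}.
\ee
Insert $T=u-g_ku$ in the $k$-th place of \eq{eq:box}. Its two terms act on vectors $x$ of opposite grades,
so they acquire the relative sign $(-1)^{\ul{v_{k+1}}+\cdots+\ul{v_t}}$, which is the one produced by the
$\Pi$'s. Therefore
\be
w\equiv\hat g_kw\ \ \hbox{mod }G\qquad\hbox{for }w\in\mathcal V\otimes X_\sigma^*
\hbox{ and $G_k$ of type $\sigma$}.
\label{eq:congruence}
\ee

Operators $\hat c_{k\alpha}$ with different $k$ anticommute. The sum over all orderings $\pi$ of the
$\hat g_k$ is thus
\be
\begin{aligned}
\Sigma&=\sum_\pi\hat g_{\pi(1)}\cdots\hat g_{\pi(t)}\\
&=\sum_{\alpha_1,\ldots,\alpha_t}\hat c_{1\alpha_1}\cdots\hat c_{t\alpha_t}\otimes
\mathrm{St}_t(E_{1\alpha_1},\ldots,E_{t\alpha_t}),
\end{aligned}
\label{eq:Sigma}
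\ee
where $\mathrm{St}_t(E_1,\ldots,E_t)=\sum_\pi\mathrm{sgn}(\pi)E_{\pi(1)}\cdots E_{\pi(t)}$.
The Amitsur--Levitzki theorem \cite{AL} states that $\mathrm{St}_{2r}$ vanishes identically on $r\times r$
matrices; its connection with anticommuting variables goes back to Rosset \cite{Rosset}.
Take $r$ blocks of each type, so that $t=2r$ and $\Sigma=0$.
On $w\in\mathcal V\otimes X_\sigma^*$, an ordering gives zero unless its types alternate, beginning with
$\sigma$ on the right. Each of the $(r!)^2$ alternating orderings gives $w$ modulo $G$, by \eq{eq:congruence}.
Hence $(r!)^2w\in G$ for both values of $\sigma$, and $G$ is full.
The number of copies of $F$ in $G$ is $rr_0+rr_1=r^2$.

For $r=3$ one can do with fewer copies. Let $\sigma$ be the grade with $r_\sigma=1$, and take three blocks of type
$\sigma$ and two of the other type, which makes seven copies of $F$.
Three arguments of $\mathrm{St}_5$ in \eq{eq:Sigma} then lie in the two-dimensional space
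$\Hom(X_\sigma^*,X_{1-\sigma}^*)$, so $\Sigma=0$ by antisymmetry.
As before $3!\,2!\,w\in G$ for $w\in\mathcal V\otimes X_\sigma^*$, and \eq{eq:congruence} then shows that
$\mathcal V\otimes X_{1-\sigma}^*\subset G$ as well.

Since $r^2\leq2^r$ for $r=2$ and $r\geq4$, and $7\leq2^3$, all the cases are covered by the nondecreasing function
\be
d(r)=\min\{\,r,\ \lceil2\log_2r\rceil\,\}.
\label{eq:d}
\ee
Thus, {\it if $F\subset\Hom(X,V)$ is transitive and $\dim X\leq r$, then $F^{\boxtimes2^{d(r)}}$ is full.
If $X$ is purely even, $d(r)$ may be replaced by $\lceil\log_2r\rceil$, which is at most $r-1$.}

\section{Products of multiplication operators}
\label{sec:products}

Let $A$ be simple. The multiplication $\mu:A\otimes A\to A$ preserves the grade and is onto.
So are the balanced products $\mu_d:A^{\otimes2^d}\to A$ defined by
\be
\mu_0=1,\qquad\mu_{d+1}=\mu\,(\mu_d\otimes\mu_d).
\ee
For a graded subspace $F\subset\Hom(X,A)$, composition with $\mu$ turns the maps \eq{eq:box} which span
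$F\boxtimes F$ into
\be
x\mapsto v\,(Tx)=L_vTx,\qquad
x\mapsto(-1)^{\ul x\,\ul v}\,(Tx)\,v=(-1)^{\ul T\,\ul v}\,R_vTx .
\ee
Hence $\mu(F\boxtimes F)\subset SF$. Since $\mu_d$ preserves the grade, one also has
$(\mu_d\otimes\mu_d)(G\boxtimes G)\subset(\mu_dG)\boxtimes(\mu_dG)$ for $G=F^{\boxtimes2^d}$.
Induction on $d$ gives $\mu_dF^{\boxtimes2^d}\subset S^dF$.
A full space stays full when composed with a surjection, so Section \ref{sec:transitive} yields
\be
S^{d(r)}F=\Hom(X,A)\qquad\hbox{if $F$ is transitive and $\dim X\leq r$}.
\label{eq:key}
\ee

By \eq{eq:diameter}, the space $W_D$ is transitive on $X=A$. This gives the first bound,
\be
W_{D+d(N)}=\End(A).
\label{eq:first}
\ee
The metric has not been used so far, so \eq{eq:first} holds for every finite-dimensional simple complex superalgebra.

When $D$ is close to $N$, it is better to cut $A$ into thin layers and apply \eq{eq:key} to each of them.
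Choose a homogeneous $z\neq0$ with $W_{D-1}z\neq A$, and define the graded subspaces
\be
B_j=W_jz,\qquad U_j=\{\,x\in A\ |\ Sx\subset B_j\,\}\qquad(0\leq j\leq D).
\ee
The $B_j$ increase strictly from $0$ to $A$. Since $S(\C z+B_{j-1})=B_j$, the space $\C z+B_{j-1}$
is contained in $U_j$ but not in $U_{j-1}$. Therefore
\be
0=U_0\subsetneq U_1\subsetneq\cdots\subsetneq U_D=A,\qquad\dim U_j/U_{j-1}\leq N-D+1 .
\label{eq:layers}
\ee

Let $P_j$ be the graded space of operators in $S$ which vanish on $U_{j-1}$.
Take a homogeneous $x\in U_j$ outside $U_{j-1}$. Then $xA$ or $Ax$ is not contained in $B_{j-1}$.
In the first case, since the metric is nondegenerate, there is a homogeneous $y$ which is orthogonal to
$B_{j-1}$ but not to $xA$. The cyclicity condition gives
\be
\la yu|v\ra=\la y|uv\ra\qquad(u,v\in A).
\ee
The right-hand side vanishes for all $v$ if $u\in U_{j-1}$, but not if $u=x$.
Hence $L_y\in P_j$ and $L_yx\neq0$. In the second case, choose $y$ orthogonal to $B_{j-1}$ but not to $Ax$.
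Then $\la v|uy\ra=\la vu|y\ra$ shows in the same way that $R_y\in P_j$ and $R_yx\neq0$.

In both cases $P_jx$ contains a nonzero homogeneous vector, and so $W_DP_jx=A$.
Thus $W_DP_j\subset W_{D+1}$ induces a transitive subspace of $\Hom(U_j/U_{j-1},A)$.
Put $k=D+1+d(N-D+1)$. By \eq{eq:key} and \eq{eq:layers}, every linear map $U_j\to A$ which vanishes on
$U_{j-1}$ is the restriction of an element of $W_k$.
From any $T\in\End(A)$ one can therefore subtract elements of $W_k$, one after another, so that
the remainder vanishes on $U_1$, then on $U_2$, and finally on $U_D=A$. This proves the second bound,
\be
W_{D+1+d(N-D+1)}=\End(A).
\label{eq:second}
\ee

Because $d(r)\leq r$, the index in \eq{eq:second} is at most $N+2$.
Thus, {\it for a simple body, $W_{n_0-1}=\End(A)$, where}
\be
n_0=\min\{\,D+1+d(N),\ D+2+d(N-D+1)\,\}\ \leq\ N+3 .
\label{eq:n0}
\ee
{\it If $A$ is purely even, the same holds with $\lceil\log_2r\rceil$ in place of $d(r)$, and then $n_0\leq N+2$.}

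\section{Completeness of metric conserving super n-ary transformations}
\label{sec:metric}

Let us restore the supernumbers, still assuming that the body is simple.
Label the signed products in \eq{eq:nary} by $\beta=(n,s,b_1,\ldots,b_{n-1})$, with $\ul\beta=\sum_i\ul{b_i}$,
and expand them as $(w_\beta)_a{}^c\phi_c$. The coefficient $(w_\beta)_a{}^c$ has grade $\ul\beta+\ul a+\ul c$.
By \eq{eq:n0}, there are $N^2$ labels of order at most $n_0$ for which the bodies of the $w_\beta$ form a basis
of $\End(A)$. The square matrix with these rows $\beta$ and columns $(a,c)$ has an invertible body.
It is therefore invertible, and its inverse has the same pattern of grades \cite{DeWitt}.
Hence the equations
\be
\sum_\beta\epsilon^\beta\,(w_\beta)_a{}^c=T_a{}^c
\ee
can be solved for any transformation $T_a{}^c$, with $\epsilon^\beta$ of grade $\ul\beta$. In other words,
\be
\mathcal T_{n_0}=\{\hbox{all transformations}\}.
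\label{eq:all}
\ee

For a transformation $\delta$, define $\overline\delta$ and $\delta^*$ by
$\la\overline\delta\phi_a|\phi_b\ra=\la\phi_a|\delta\phi_b\ra$ and $\delta^*\phi_a=(\delta\phi_a)^*$.
The infinitesimal symmetries of the tensor model are the real metric conserving transformations,
$\delta^*=\delta=-\overline\delta$. The n-ary ones constructed in \cite{SasSuper} are
\be
\delta_{\epsilon,s}=\tau-\overline\tau+\tau^*-\overline\tau^{\,*},\qquad\tau=(\epsilon,s;\,\cdot\,)_n,
\label{eq:deltaes}
\ee
and it is shown there that each of the four terms has the form \eq{eq:nary}.
To be precise, $n_*$ is the least $n$ such that every real metric conserving transformation is a sum of
transformations \eq{eq:deltaes} of orders at most $n$.

Given such a $\delta$, use \eq{eq:all} to write $\delta/4=\sum_i\tau_i$ with orders at most $n_0$.
The corresponding transformations \eq{eq:deltaes} add up to
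$(\delta-\overline\delta+\delta^*-\overline\delta^{\,*})/4=\delta$. Hence $n_*\leq n_0$.

For the converse, let $N\geq3$ and suppose that $n_*$ is finite, with no assumption on the body.
Every metric conserving transformation is a complex combination of two real ones, and so lies in $\mathcal T_{n_*}$.
For homogeneous $v,w\in A$, consider the operator
\be
Qx=v\,\la w|x\ra-(-1)^{\ul v\,\ul w}\,w\,\la v|x\ra ,
\label{eq:Q}
\ee
which satisfies $\la Qx|y\ra+(-1)^{\ul Q\,\ul x}\la x|Qy\ra=0$.
The metric is conserved by $\delta\phi_a=Q\phi_a$ if $Q$ is even, and by $\delta\phi_a=\theta\,Q\phi_a$ if $Q$ is odd.
Expand $\delta$ in n-ary transformations and set all Grassmann generators other than $\theta$ to zero.
Comparing the coefficients of $1$ or of $\theta$ gives
\be
\delta\in\mathcal T_n\quad\Longrightarrow\quad Q\in W_{n-1}.
\label{eq:descent}
\ee
So $W_{n_*-1}$ contains all the operators \eq{eq:Q}.

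Let $x\neq0$ be homogeneous. If $\la v|x\ra=0$ and $\la w|x\ra=1$, then $Qx=v$. Therefore
\be
W_{n_*-1}\,x\supset x^\perp .
\label{eq:perp}
\ee
In particular $AA\neq0$. A graded ideal containing $x$ contains $x^\perp$, which has dimension at least two.
It then contains a homogeneous $x'$ not proportional to $x$, and hence contains $x^\perp+x'^\perp=A$.
So $A$ is simple. Finally, \eq{eq:perp} and the strict growth of $W_kx$ give $W_{n_*}x=A$, that is, $D\leq n_*$.

Thus, {\it for $N\geq3$, the super n-ary transformations give the whole infinitesimal symmetry of the super tensor
model if and only if the body of the fuzzy space is simple, and then $D\leq n_*\leq n_0$.}
Together with \eq{eq:d} and \eq{eq:n0}, this proves \eq{eq:main}.

\section{Symmetry of algebra and termination of the hierarchy}
\label{sec:closed}

Let $\mathcal D$ be the Lie algebra of all transformations which conserve the algebra of the fuzzy space,
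$\delta(\phi_a\phi_b)=(\delta\phi_a)\phi_b+\phi_a(\delta\phi_b)$.
The closed n-ary super Lie algebras of \cite{SasSuper} are the subalgebras
\be
\mathcal D_2\subset\mathcal D_3\subset\cdots\subset\mathcal D,\qquad
\mathcal D_n=\mathcal D\cap\mathcal T_n .
\ee
Their closure was derived there from the Leibnitz rule. Without that rule, a commutator in general raises
the order, which is the origin of the hierarchy described in \cite{SasHier}.

Equation \eq{eq:all} determines where both sequences end.
{\it If the body is simple and $n\geq n_0$, then $\mathcal D_n=\mathcal D$.
Moreover, the sums of the transformations \eq{eq:deltaes} of orders at most $n$ close under commutators,
with no Leibnitz rule assumed, since they form the whole orthosymplectic algebra.}

For the bosonic models, where $h_{ab}=\delta_{ab}$ and the $f_{ab}{}^c$ are complex numbers, the hierarchy
terminates in the same way without the assumption of simplicity.
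The Hermitian form $\la x^*|y\ra$ is positive definite, and \eq{eq:cyclic} gives
$L_x^\dagger=L_{x^*}$ and $R_x^\dagger=R_{x^*}$. The Hermitian complement of an ideal is therefore an ideal.
Decomposing $A$ into minimal ideals and collecting those with zero product, one obtains
\be
A=A^{(0)}\oplus A^{(1)}\oplus\cdots\oplus A^{(m)},
\ee
where $SA^{(0)}=0$ and the other summands are simple. For $i\geq1$ and $j\neq i$,
\be
\la A^{(i)}|A^{(j)}\ra=\la A^{(i)}A^{(i)}|A^{(j)}\ra=\la A^{(i)}|A^{(i)}A^{(j)}\ra=0 .
\ee
So the metric is nondegenerate on each simple summand, and Section \ref{sec:products} applies to it.
Multiplication by an element of one summand annihilates the others, and hence
$W_k=\bigoplus_{i\geq1}\End(A^{(i)})$ for all $k\geq N+1$.
Thus, {\it for every configuration of the bosonic tensor model, orders above $N+2$ give no new transformations.}

\section{Fuzzy spaces requiring high orders}
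\label{sec:examples}

Two examples show that the uniform bounds are optimal up to additive constants.
The first is bosonic. Take a real orthonormal basis $e_1,\ldots,e_N$ and the totally symmetric tensor whose
nonzero components, up to permutations, are
\be
M_{i,i,i+1}=1,\qquad M_{i,i+1,i+1}=-1\qquad(1\leq i<N),\qquad M_{NNN}=1 .
\ee
The algebra is commutative, and all its multiplication operators are tridiagonal.
For $u=e_1+\cdots+e_N$, the sum $\sum_iM_{ijk}$ equals $1$ if $j=k=1$ and vanishes otherwise. Hence
\be
ux=\la e_1|x\ra\,e_1 .
\label{eq:u}
\ee

To check simplicity, take a nonzero element $x$ of an ideal, and let $i$ be the lowest index occurring in it.
If $i>1$, then $e_{i-1}x$ has a nonzero component along $e_{i-1}$. Repeating this step and then using \eq{eq:u},
one finds $e_1$ in the ideal. The products $e_ie_i$ then give $e_2,\ldots,e_N$ in turn.

By \eq{eq:u} and tridiagonality, $W_ku$ lies in the span of $e_1,\ldots,e_k$.
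The rotation $Q$ given by \eq{eq:Q} with $v=e_N$ and $w=e_1$ has $Qu=e_N-e_1$, so $Q\notin W_{N-1}$.
By \eq{eq:descent}, this fuzzy space has
\be
n_*\geq N+1 .
\label{eq:lower}
\ee

The second example shows that high orders can be needed even for transformations which conserve the algebra.
Let $q\geq1$ and $N=2q+5$, and take the orthogonal sum
\be
A=Y\oplus(\C e_+\oplus\C e_-)\oplus\Psi .
\ee
The space $Y$ has one even and two odd real basis functions and a nondegenerate metric.
The functions $e_\pm$ are real, even and null, with $\la e_+|e_-\ra=1$.
The space $\Psi$ has real odd basis functions $\psi_1,\ldots,\psi_{2q}$ with
$\la\psi_j|\psi_k\ra=i(-1)^j\delta_{j+k,2q+1}$.
Define operators on $\Psi$ by $J\psi_j=\psi_{j+1}$, with $\psi_{2q+1}=0$, and $K\psi_j=\delta_{j,2q}\psi_1$.
They satisfy
\be
\la J\psi|\psi'\ra=-\la\psi|J\psi'\ra,\qquad\la K\psi|\psi'\ra=-\la\psi|K\psi'\ra .
\label{eq:JK}
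\ee
For $y,y'\in Y$ and $\psi,\psi'\in\Psi$, let the only nonzero products be
\be
\begin{gathered}
e_+y=ye_+=y,\qquad yy'=\la y|y'\ra\,e_-,\\
e_+\psi=-\psi e_+=iJ\psi,\qquad e_-\psi=-\psi e_-=iK\psi,\\
\psi\psi'=i\la J\psi|\psi'\ra\,e_-+i\la K\psi|\psi'\ra\,e_+ .
\end{gathered}
\label{eq:superex}
\ee
The condition \eq{eq:cyclic} is nontrivial only for the orderings of $(e_+,y,y')$ and $(e_\pm,\psi,\psi')$.
For the former both sides equal $\la y|y'\ra$, and for the latter it follows from \eq{eq:JK}.
The reality condition also holds; for instance, $\psi_j\psi_k=\psi_k\psi_j$ has real coefficients.

To check simplicity, take a nonzero homogeneous element $x$ of a graded ideal.
If $x$ has a component $\alpha e_++\beta e_-\neq0$, then $x\Psi=(\alpha J+\beta K)\Psi\neq0$.
If it has no such component but has one in $Y$, then $xY=\C e_-$, which leads back to the first case.
Otherwise $x\in\Psi$. So the ideal always meets $\Psi$.
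Applying $J$ and $K$, one finds that it contains $\psi_{2q}$, then $\psi_1$, and then all of $\Psi$.
It therefore also contains $\Psi\Psi=\C e_+\oplus\C e_-$ and $e_+Y=Y$.

For a homogeneous $y\neq0$ in $Y$, \eq{eq:superex} gives $W_1y=\C y\oplus\C e_-$.
The following steps add $\psi_1,\ldots,\psi_{2q}$ and $e_+$, one at a time. Since $2q+2=N-3$,
\be
W_{N-3}\,y\cap Y=\C y .
\ee
Now let $Q$ be an odd operator \eq{eq:Q} with nonzero $v,w\in Y$.
The products \eq{eq:superex} involve $Y$ only through its metric and its identity map, so $\theta Q$ conserves
both the metric and the algebra. But $Q$ sends the even basis function $y$ of $Y$ to a nonzero odd element
of $Y$, and so $Q\notin W_{N-3}$. Thus, by \eq{eq:descent},
{\it this super fuzzy space has supersymmetries which cannot be written with orders below $N-1$, and in particular
$\mathcal D_{N-2}\neq\mathcal D$.}

\section{Summary and future directions}
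\label{sec:summary}

We have shown that simplicity of the body is the exact condition for the super n-ary transformations
to represent the whole symmetry of a super rank-three tensor model.
The order needed equals the diameter of the fuzzy space up to a term logarithmic in $N$.
This gives a quantitative form to the relation between order and locality proposed in \cite{SasHier}.
By order $N+3$ at the latest, the hierarchy has terminated and the closed n-ary super Lie algebra of
\cite{SasSuper} contains every symmetry of the fuzzy space.

The last additive constant has not been determined. By \eq{eq:n0} and \eq{eq:lower}, the largest finite value
of $n_*$ at given $N\geq 3$ lies between $N+1$ and $N+3$, and for bosonic fuzzy spaces it is $N+1$ or $N+2$.
We also do not know whether the logarithm in \eq{eq:main} can be replaced by a constant.

For super fuzzy spaces whose bodies are not simple, some symmetries of the tensor model are missed at every order,
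but one may still ask which symmetries of the algebra are n-ary.
The decomposition used in Section \ref{sec:closed} can fail there, because the metric is indefinite,
and a version of \eq{eq:key} relative to an ideal would be needed.

\end{document}
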